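# Galois-twisted loops and counterexamples to the no loop and extension conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The no loop conjecture and the strong no loop conjecture hold for all finite-dimensional algebras over a field $K$ if and only if $K$ is separably closed. Over every other field there is a counterexample of global dimension three, and we determine exactly which loops can occur. The same construction disproves the extension conjecture over every field, including $\mathbb C$.

## 1. Introduction

Let $S$ be a simple module over an Artin algebra $A$, and suppose that the quiver of $A$ has a loop at $S$, that is, $\operatorname{Ext}^1_A(S,S)\ne0$. Three conjectures of increasing strength concern this situation.

* **No loop conjecture** (see [Ig]): $\operatorname{gl.dim}A=\infty$.
* **Strong no loop conjecture** (Zacharia; [ARS, p. 410, Conjecture (7)]): $\operatorname{pd}S=\infty$.
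* **Extension conjecture** (Liu–Morin [LM]; see [ILP]): $\operatorname{Ext}^i_A(S,S)\ne0$ for infinitely many $i$.

### Previous results

Lenzing [Le] and Igusa [Ig] proved the first conjecture over algebraically closed fields. Green, Gustafson and Zacharia [GGZ] showed that Artin algebras of global dimension at most two have no loops.

Igusa, Liu and Paquette [ILP] proved the second conjecture over algebraically closed fields. More generally, they proved it whenever $eAe/eJ^2e$ is commutative, where $J$ is the radical and $e$ is a primitive idempotent for $S$. To my knowledge, both conjectures remained open for general Artin algebras, even over $\mathbb R$.

The extension conjecture is known for monomial algebras [GSZ], for special biserial algebras [LM], and at Armenta's "protected corners" [Ar]. The preprint [Han] announced a proof for elementary algebras. It appears to be unpublished, and later work treats the conjecture as open (see [Ar, §1]). Theorem C below contradicts that announcement.

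### New results

**Theorem A.** *Let $K$ be a field.*

1. *If $K$ is not separably closed, there is a finite-dimensional $K$-algebra $A$ with a simple module $S$ such that*
$$\operatorname{gl.dim}A=3,\qquad \operatorname{pd}S=2,\qquad \operatorname{Ext}^1_A(S,S)\neq0.$$
2. *If $K$ is separably closed, the strong no loop conjecture holds for all finite-dimensional $K$-algebras.*

Thus all three conjectures fail over $\mathbb Q$, over $\mathbb R$ and over every finite field. The numbers $3$ and $2$ are the smallest possible.

Theorem A follows from a classification. Put $D_S=eAe/eJe$ and $M_S=eJe/eJ^2e$. The $D_S$-bimodule $M_S$ is nonzero exactly when there is a loop at $S$. For a $D$-bimodule $M$, let $[D,M]$ be the additive span of the elements $dy-yd$. Let $D\ltimes M$ be the algebra $D\oplus M$ with $M^2=0$.

**Theorem B.**

1. *If a simple module $S$ over an Artin algebra has finite projective or injective dimension, then $M_S=[D_S,M_S]$.*
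2. *Conversely, let $D$ be a finite-dimensional semisimple $K$-algebra and $M$ a finite-dimensional $D$-bimodule with $M=[D,M]$. Then there is a finite-dimensional $K$-algebra $A$ with an idempotent $n$ such that*
$$A/AnA\cong D\ltimes M,\qquad \operatorname{gl.dim}A\le3,\qquad \operatorname{pd}_AD\le2.$$

If $D$ is a division algebra, the module $S=D$ in (2) is simple and $(D_S,M_S)\cong(D,M)$.

**Theorem C.** *Over every field $K$ there is a finite-dimensional algebra $A$ with a one-dimensional module $S$ such that*
$$\operatorname{Ext}^1_A(S,S)\cong K,\qquad \operatorname{Ext}^i_A(S,S)=0\quad\text{for all } i\ge4.$$

### The idea

The starting point is Januszewski's correspondence between quivers with Galois action and étale species [Ja]. Under it, the quiver $\bullet\rightleftarrows\bullet$, with conjugation exchanging the vertices, descends to a single vertex with a *twisted loop*. The vertex carries $D=\mathbb C$, and the loop is $M=\mathbb Cx$ with $xz=\bar zx$.

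This loop disappears after base change, and traces do not detect it. We use the twist to write every $2\times 2$ matrix over $M$ as a sum of products $uv$ with $vu=0$. Sections 2 and 3 turn such factorizations into loops while controlling homological dimensions.

**Conventions.** Except for the Artin algebras in Section 5, algebras and modules are finite-dimensional over $K$. Modules are right modules unless stated otherwise, and $K$ acts centrally on bimodules. We write $X^{r\times s}$ for the $r\times s$ matrices with entries in $X$, and $E_{ij}$ for matrix units.

## 2. Adjoining a vertex

We use a gluing construction familiar from quasi-hereditary algebras (compare [DR]). Its data are:

* an algebra $\Gamma$ and a semisimple algebra $\Delta$;
* a $\Gamma$-$\Delta$-bimodule $V$ and a $\Delta$-$\Gamma$-bimodule $W$, both projective over $\Gamma$;
* a $\Gamma$-bimodule map $\mu\colon V\otimes_\Delta W\to\Gamma$.

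Put $G=W\oplus\Gamma$ and $H=V\oplus\Gamma$, with $\Delta$ acting by zero on the summands $\Gamma$. Define a pairing $H\times G\to\Gamma$ by
$$\langle(v,\gamma),(w,\gamma')\rangle=\mu(v\otimes w)+\gamma\gamma'.$$
Then $I=G\otimes_\Gamma H$ has the associative product $(g\otimes h)(g'\otimes h')=g\langle h,g'\rangle\otimes h'$. With the actions of $\Delta$ on $I$, we obtain an algebra
$$\Gamma'=\Delta\oplus I=\begin{pmatrix}\Delta\oplus (W\otimes_\Gamma V)&W\\ V&\Gamma\end{pmatrix}.$$
Its identity is $1_\Delta+f$, where $f=1_\Gamma$. We say that $\Gamma'$ is obtained from $\Gamma$ by *adjoining* $\Delta$.

**Lemma 1.** *For all $\Gamma'$-modules $Y,Y'$ we have*
$$\operatorname{pd}_{\Gamma'}Y\le\max(2,\operatorname{pd}_\Gamma Yf),\qquad \operatorname{Ext}^i_{\Gamma'}(Y,Y')\cong\operatorname{Ext}^i_\Gamma(Yf,Y'f)\quad(i\ge3).$$
*In particular, $\operatorname{gl.dim}\Gamma'\le\max(2,\operatorname{gl.dim}\Gamma)$.*

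*Proof.* We have $\Gamma'f=G$, $f\Gamma'=H$ and $\Gamma'f\Gamma'=I=G\otimes_\Gamma f\Gamma'$. Since $G$ is projective over $\Gamma$, the right ideal $I$ is projective. Since $\Gamma'/I=\Delta$ is semisimple, every module killed by $f$ has projective dimension at most one.

The functor $-\otimes_\Gamma f\Gamma'$ is exact and preserves projectives. So $\widetilde Y=Yf\otimes_\Gamma f\Gamma'$ satisfies
$$\operatorname{pd}\widetilde Y\le\operatorname{pd}Yf,\qquad \operatorname{Ext}^i_{\Gamma'}(\widetilde Y,Y')\cong\operatorname{Ext}^i_\Gamma(Yf,Y'f).$$
The multiplication map $\widetilde Y\to Y$ gives exact sequences
$$0\to Y_1\to\widetilde Y\to Y_2\to0,\qquad 0\to Y_2\to Y\to Y_0\to0,$$
with $Y_0$ and $Y_1$ killed by $f$. Their long exact sequences give both assertions. ∎

**Lemma 2.**

(a) *Let $E$ be an algebra with idempotents $e$ and $e'=1-e$. Suppose $eEe=\Delta+eEe'Ee$ for a semisimple unital subalgebra $\Delta$ of $eEe$. Then every surjective homomorphism $\pi\colon\Gamma\to e'Ee'$ extends to a surjective homomorphism $\Gamma'\to E$, for some $\Gamma'$ obtained by adjoining $\Delta$.*

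(b) *Every surjective homomorphism $\pi\colon\Gamma\to E$ extends to a surjective homomorphism $\Gamma'\to E$ with kernel $\Gamma'n\Gamma'$, where $\Gamma'$ is obtained by adjoining $K$ and $n=1-f$.*

*Proof.* (a) Choose a $K$-linear section $s$ of $\pi$, and put
$$V=\Gamma\otimes_K e'Ee,\qquad W=eEe'\otimes_K\Gamma,\qquad \mu\big((\gamma\otimes y)\otimes(z\otimes\gamma')\big)=\gamma\,s(yz)\,\gamma'.$$
The map $\pi$ and multiplication give surjections $G\to Ee'$ and $H\to e'E$. The product of the images of $h\in H$ and $g\in G$ is $\pi\langle h,g\rangle$. Hence the induced surjection $I\to Ee'E$ is multiplicative. It is also $\Delta$-bilinear, and $E=\Delta+Ee'E$.

(b) Take $V=\Gamma\otimes_K\ker\pi$ and $W=\Gamma$, and let $\mu$ be multiplication. Then $\Gamma'/\Gamma'n\Gamma'=\Gamma/\operatorname{im}\mu=E$. ∎

## 3. Turning a self-extension into a loop

In this section $D$ is a semisimple algebra, $M$ is any $D$-bimodule, and $\Lambda=D\ltimes M$. A homomorphism $\rho\colon B\to\Lambda^{m\times m}$ makes the row space $F_\rho=\Lambda^{1\times m}$ into a $\Lambda$-$B$-bimodule. Put
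$$Z_\rho=F_\rho/MF_\rho=D^{1\times m}.$$

We need classical tilting theory ([Bo], [Ha, Ch. III]; see [Mi] for general rings). An $R$-module $T$ is *tilting* if $\operatorname{pd}T\le1$, $\operatorname{Ext}^1(T,T)=0$, and there is an exact sequence $0\to R\to T_0\to T_1\to0$ with $T_0,T_1\in\operatorname{add}T$. In that case let $A=\operatorname{End}_R(T)$, let $Z$ satisfy $\operatorname{Ext}_R^1(T,Z)=0$, and put $S=\operatorname{Hom}_R(T,Z)$. Then
$$\operatorname{gl.dim}A\le\operatorname{gl.dim}R+1,\qquad \operatorname{pd}_AS\le\operatorname{pd}_RZ,\qquad \operatorname{Ext}^*_A(S,S)\cong\operatorname{Ext}^*_R(Z,Z).\tag{T}$$

The next proof adapts the completion of a $\tau$-rigid module [AIR]. An extra vertex makes the completion a tilting module.

**Proposition 3.** *Suppose that the kernel of $\rho\colon B\to\Lambda^{m\times m}$ is $BnB$ for an idempotent $n$. Suppose also that its image contains every matrix supported in the first row. Then there is an algebra $A$ with a surjection $A\to\Lambda$ such that*
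$$\operatorname{gl.dim}A\le1+\max(1,\operatorname{gl.dim}B),\quad \operatorname{pd}_AD\le\operatorname{pd}_BZ_\rho,\quad \operatorname{Ext}^*_A(D,D)\cong\operatorname{Ext}^*_B(Z_\rho,Z_\rho).$$

*Proof.* Write $F=F_\rho$ and $Z=Z_\rho$. Lift $E_{11}$ to an idempotent $e\in B$, and choose $b_j\in eB$ with $\rho(b_j)=E_{1j}$.

Taking the first row of $\rho(b)$ defines a surjection $eB\to F$ with kernel $eBnB$. So there is an exact sequence
$$P\xrightarrow{d}eB\to F\to0$$
in which $P$ is a direct sum of copies of $nB$. Since $Fn=0$, we have $\operatorname{Hom}(P,F)=0=\operatorname{Hom}(P,Z)$.

*Construction of $T$.* Let
$$B^+=\begin{pmatrix}K&B\\0&B\end{pmatrix},$$
and let $Q$ be its first row. Regard $B$-modules as $B^+$-modules through the projection $B^+\to B$. As a right module $B^+=Q\oplus B$, so projective resolutions of $B$-modules are unchanged. Moreover, $\operatorname{Hom}(Q,Y)=0$ for every $B$-module $Y$. The module $Q$ contains $B$ with one-dimensional quotient, so $\operatorname{gl.dim}B^+\le\max(1,\operatorname{gl.dim}B)$.

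Let $\alpha\colon P\to Q^a$ and $\beta\colon B\to Q^b$ be maps whose components are $K$-bases of $\operatorname{Hom}(P,Q)$ and $\operatorname{Hom}(B,Q)$. Both are injective, because $B\subset Q$. Define $X$ and $X'$ by the exact sequences
$$0\to P\xrightarrow{(d,\alpha)}eB\oplus Q^a\to X\to0,\tag{1}$$
$$0\to B\xrightarrow{(\varphi,\beta)}X^m\oplus Q^b\to X'\to0,\tag{2}$$
where $\varphi(1)$ is the image of $(b_1,\dots,b_m)\in(eB)^m$. Put $T=Q\oplus X\oplus X'$. Then $\operatorname{pd}T\le1$.

*Computation of Hom and Ext.* By the choice of $\alpha$ and $\beta$, sequences (1) and (2) give $\operatorname{Ext}^1(T,Q)=0$.

Now let $Y$ be $F$ or $Z$. Sequence (1) gives $\operatorname{Hom}(X,Y)=Ye$ and $\operatorname{Ext}^1(X,Y)=0$. Applying $\operatorname{Hom}(-,Y)$ to the first map of (2) gives
$$(Ye)^m\to Y,\qquad (y_j)\mapsto\sum_j y_jE_{1j},$$
which is bijective. Hence $\operatorname{Hom}(X',Y)=0=\operatorname{Ext}^1(X',Y)$. Therefore
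$$\operatorname{Hom}(T,Y)=Ye,\qquad\operatorname{Ext}^1(T,Y)=0\qquad(Y=F,Z).\tag{3}$$

*$T$ is tilting.* The class $\mathcal T=\{Y:\operatorname{Ext}^1(T,Y)=0\}$ is closed under extensions. It is closed under quotients because $\operatorname{pd}T\le1$, and it contains $Q$ and $F$.

The natural surjection $q\colon X\to F$ has as its kernel a quotient of $Q^a$. So $X\in\mathcal T$, and then $X'\in\mathcal T$ by (2). Thus $\operatorname{Ext}^1(T,T)=0$. Adding $Q$ to the first two terms of (2) gives the required coresolution of $B^+$.

*The surjection.* Put $A=\operatorname{End}(T)$, and extend $q$ by zero to $q\colon T\to F$. By (3), $\operatorname{Hom}(T,F)$ is a free left $\Lambda$-module with basis $q$. So the equation $q\circ c=\theta(c)\,q$ defines an algebra homomorphism $\theta\colon A\to\Lambda$.

Since $\ker q\in\mathcal T$, every map $T\to F$ factors through $q$. Hence $\theta$ is surjective. Again by (3), $\operatorname{Hom}(T,Z)$ is $D$, with $A$ acting through $\theta$. Now apply (T). ∎

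The following criterion produces all our examples.

**Theorem 4.** *Let $\rho_0\colon B_0\to\Lambda^{p\times p}$ be a homomorphism with image $R$, and put $Z_0=Z_{\rho_0}$. Suppose that for some $r\ge1$ there are matrices $u_i\in\Lambda^{r\times p}$ and $v_i\in M^{p\times r}$ such that*

(i) *$v_iu_j\in R$ for all $i,j$;*

(ii) *the products $u_iv_i$ span $M^{r\times r}$ over $K$.*

*Then there is an algebra $A$ with an idempotent $n$ such that $A/AnA\cong\Lambda$ and*
$$\operatorname{gl.dim}A\le1+\max(2,\operatorname{gl.dim}B_0),\qquad \operatorname{pd}_AD\le\max(2,\operatorname{pd}Z_0),$$
$$\operatorname{Ext}^i_A(D,D)\cong\operatorname{Ext}^i_{B_0}(Z_0,Z_0)\qquad(i\ge3).$$

*Proof.* Put $\mathcal U=M^{r\times p}+\sum_i u_iR$ and $\mathcal V=\sum_iRv_i\subset M^{p\times r}$. Consider the following set of block matrices of size $m=1+r+p$:
$$E=\begin{pmatrix}\Lambda&\Lambda^{1\times r}&\Lambda^{1\times p}\\ M^{r\times1}&K\cdot1_r+M^{r\times r}&\mathcal U\\ 0&\mathcal V&R\end{pmatrix}.$$
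From $M^2=0$, (i) and (ii), we get
$$\mathcal VM^{r\times1}=0,\qquad\mathcal V\mathcal U\subset R,\qquad\mathcal U\mathcal V=M^{r\times r}.$$
We also have $\mathcal UR\subset\mathcal U$, $R\mathcal V\subset\mathcal V$ and $M^{r\times p}\subset\mathcal U$. Block multiplication now shows that $E$ is a subalgebra of $\Lambda^{m\times m}$.

We adjoin three times.

1. The middle diagonal block is $K\cdot 1_r+\mathcal U\mathcal V$. By Lemma 2(a) with $\Delta=K$, the map $B_0\to R$ extends to a surjection from an algebra $B_1$ onto the lower right $2\times2$ block corner of $E$.
2. The first diagonal block is $\Lambda=D+\Lambda^{1\times r}M^{r\times1}$. By Lemma 2(a) with $\Delta=D$, this surjection extends to a surjection $B_2\to E$.
3. By Lemma 2(b), it extends further to a surjection $\rho\colon B\to E$ whose kernel is generated by an idempotent.

The restriction of $Z_\rho$ to the corner $B_0$ is $Z_0$. Three applications of Lemma 1 give
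$$\operatorname{gl.dim}B\le\max(2,\operatorname{gl.dim}B_0),\qquad\operatorname{pd}Z_\rho\le\max(2,\operatorname{pd}Z_0),$$
and $\operatorname{Ext}^i_B(Z_\rho,Z_\rho)\cong\operatorname{Ext}^i_{B_0}(Z_0,Z_0)$ for $i\ge3$.

Proposition 3 applies to $\rho$. It gives an algebra that surjects onto $\Lambda$ and has the three stated homological properties. Finally, apply Lemma 2(b) to this surjection. Its kernel becomes generated by an idempotent, and Lemma 1 preserves the three properties. ∎

## 4. Twisted loops: proof of Theorem B(2)

**Lemma 5.** *If $M=[D,M]$, then $M^{2\times2}$ is spanned by products $ab$ with $a\in D^{2\times1}$, $b\in M^{1\times2}$ and $ba=0$.*

*Proof.* Let $y\in M$ and $d\in D$. The pair $a=(1,0)^{\mathsf T}$, $b=(0,y)$ gives $yE_{12}$. We obtain $yE_{21}$ in the same way.

The pair $a=(d,1)^{\mathsf T}$, $b=(y,-yd)$ has $ba=0$. So the span contains $\operatorname{diag}(dy,-yd)$. Replacing $(d,y)$ by $(1,yd)$ shows that it contains $\operatorname{diag}(yd,-yd)$.

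Subtracting, we obtain $(dy-yd)E_{11}$, and hence all of $ME_{11}$. The matrices $\operatorname{diag}(y,-y)$ then give $ME_{22}$. ∎

For the real twisted loop $M=\mathbb Cx$, the decisive pair is
$$\begin{pmatrix}x&-xi\end{pmatrix}\begin{pmatrix}i\\1\end{pmatrix}=0,\qquad \begin{pmatrix}i\\1\end{pmatrix}\begin{pmatrix}x&-xi\end{pmatrix}=\begin{pmatrix}ix&-x\\x&ix\end{pmatrix}.$$
Without the twist, the diagonal entries would sum to zero.

*Proof of Theorem B(2).* Choose pairs $(a_i,b_i)$, $1\le i\le p$, as in Lemma 5, whose products span $M^{2\times2}$. Let $R\subset\Lambda^{p\times p}$ be the algebra of matrices with diagonal entries in $K$ and all other entries in $M$.

Each diagonal corner $E_{jj}RE_{jj}$ is $K$. Start with $K$ and apply Lemma 2(a) to the successive upper left corners of $R$. This gives a surjection $\rho_0\colon B_0\to R$, and $\operatorname{gl.dim}B_0\le2$ by Lemma 1.

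Let $u_i\in\Lambda^{2\times p}$ have $i$-th column $a_i$ and all other columns zero. Let $v_i\in M^{p\times2}$ have $i$-th row $b_i$ and all other rows zero. Then $u_iv_i=a_ib_i$. Also $v_iu_j=(b_ia_j)E_{ij}$ lies in $R$, because $b_ia_i=0$. Theorem 4 with $r=2$ gives the required algebra. ∎

*Proof of Theorem A(1).* Choose a finite Galois extension $L/K$ and $1\neq\sigma\in\operatorname{Gal}(L/K)$. Take $D=L$ and $M=Lx$, with $xz=\sigma(z)x$. For $y\in M$ we have $zy-yz=(z-\sigma z)y$, so $M=[D,M]$.

Theorem B(2) gives an algebra $A$ with $\operatorname{gl.dim}A\le3$ and a simple module $S=L$ with $\operatorname{pd}S\le2$. The quotient $\Lambda$ of $A$ is a nonsplit extension of $S$ by $S$.

By [GGZ], the global dimension is exactly $3$. If $\operatorname{pd}S\le1$, the radical of the projective cover $P$ of $S$ would be projective. Because of the loop it would have $P$ as a summand, which is impossible by dimension. So $\operatorname{pd}S=2$. ∎

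## 5. The obstruction: proof of Theorem B(1)

We refine the trace argument of [Le] and [ILP]. Their trace takes values in $\Lambda/[\Lambda,\Lambda]$, which can lose information when the residue algebra does not lift to a subalgebra. We use a relative trace instead, in the spirit of Igusa's $K$-theoretic approach [Ig].

In this section, let $\Lambda$ be any local Artin algebra, with radical $\mathfrak m$ and residue division ring $D$. Let $\phi$ be a nilpotent endomorphism of a finitely generated free $\Lambda$-module. Choose a basis in which $\phi$ is strictly upper triangular modulo $\mathfrak m$, and put
$$\tau(\phi)=\sum_i\phi_{ii}\ \in\ \mathfrak m/[\Lambda,\mathfrak m].$$

**Lemma 6.** *The class $\tau(\phi)$ is independent of the chosen basis. It is additive on $\phi$-equivariant short exact sequences of free modules.*

*Proof.* If $X$ has entries in $\mathfrak m$, then $\operatorname{tr}(XY)\equiv\operatorname{tr}(YX)$ modulo $[\Lambda,\mathfrak m]$ for every $Y$. Let $\mathcal N$ be the set of matrices that are strictly upper triangular modulo $\mathfrak m$. Two kinds of conjugation preserve both $\mathcal N$ and the trace class on $\mathcal N$.

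* Let $b$ be upper triangular with unit diagonal entries. Write $\phi=\nu+X$, with $\nu$ strictly upper triangular and $X$ over $\mathfrak m$. Then $b\nu b^{-1}$ has zero diagonal, and $\operatorname{tr}(bXb^{-1})\equiv\operatorname{tr}X$.
* Let $g=1+X$ with $X$ over $\mathfrak m$. Then $g\phi g^{-1}-\phi=X(\phi g^{-1})-(\phi g^{-1})X$, which has trace class zero.

Now suppose $\phi$ and $g\phi g^{-1}$ both lie in $\mathcal N$, with $g$ any invertible matrix. The Bruhat decomposition over $D$ gives $g=(1+X)\,b\,w\,b'$, with $X,b,b'$ as above and $w$ a permutation matrix. By the two cases above, we may assume $g=w$. Conjugation by $w$ only permutes the diagonal entries.

For additivity, take a suitable basis of the submodule, followed by a lift of a suitable basis of the quotient. ∎

**Proposition 7.** *Let $\theta\colon A\to\Lambda$ be a surjection of Artin algebras. If $D$ has finite projective dimension as a left $A$-module, then $\mathfrak m=[\Lambda,\mathfrak m]$.*

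*Proof.* Consider a finitely generated projective right $A$-module $X$ with a filtration $X=X^0\supset\dots\supset X^s=0$ and an endomorphism $\phi$ satisfying $\phi X^i\subset X^{i+1}$.

Choose projective covers $Q_i\to X^i/X^{i+1}$ and lift them to maps $Q_i\to X^i$. Put $P=\bigoplus_iQ_i$ and $P^i=\bigoplus_{j\ge i}Q_j$. Then $P^i$ maps onto $X^i$. Hence $\phi$ lifts to an endomorphism of $P$ that sends $Q_i$ into $P^{i+1}$.

The kernel $X'$ of $P\to X$ is projective. It is filtered by the $X'\cap P^i$, and the lift sends each step into the next. The successive quotients are the syzygies $\Omega(X^i/X^{i+1})$. So the construction can be repeated with $X'$.

Let $a\in J=\operatorname{rad}A$. Start with $X_0=A$, filtered by the powers of $J$, and let $\phi$ be left multiplication by $a$. We obtain equivariant exact sequences of projective modules
$$0\to X_{k+1}\to P_k\to X_k\to0.$$
Here $P_k$ is the sum of the $k$-th terms of the minimal projective resolutions of the modules $J^i/J^{i+1}$.

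Tensor these sequences with $\Lambda$, and let $\tau_k$ be the trace on $X_k\otimes_A\Lambda$. The endomorphism of $P_k\otimes_A\Lambda$ is strictly block triangular, so its trace is zero. Lemma 6 gives $\tau_k=-\tau_{k+1}$.

For large $k$, minimality gives
$$P_k\otimes_AD=\bigoplus_i\operatorname{Tor}_k^A(J^i/J^{i+1},D)=0.$$
Then $P_k\otimes_A\Lambda=0$, so $\tau_k=0$. Therefore $\tau_0=0$, which says that $\theta(a)\in[\Lambda,\mathfrak m]$. Since $\theta(J)=\mathfrak m$, the result follows. ∎

*Proof of Theorem B(1).* We may assume that $A$ is basic. Then $a\mapsto eae$ defines a surjective homomorphism onto $\Lambda=eAe/eJ^2e$. This algebra has $\mathfrak m=M_S$ and $[\Lambda,\mathfrak m]=[D_S,M_S]$.

If $S$ has finite injective dimension, its dual, the left module $D_S$, has finite projective dimension. Proposition 7 then applies. If $\operatorname{pd}S<\infty$, apply it to the opposite algebras. ∎

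*Proof of Theorem A(2).* Let $K$ be separably closed and $\operatorname{pd}S<\infty$. The centre of $D=D_S$ is separably closed, and $D$ has a maximal subfield separable over its centre. So $D$ is a field, purely inseparable over $K$.

The kernel $I$ of the multiplication map $D\otimes_KD\to D$ is therefore nilpotent. Theorem B(1) gives $M_S=[D,M_S]=IM_S$, so $M_S=0$. ∎

**Remark (rational quivers).** Let a finite quiver carry an action of $\operatorname{Gal}(L/K)$, and let $(L_i,{}_iM_j)$ be its étale species as in [Ja]. Put $D=\prod L_i$ and $M=\bigoplus{}_iM_j$. After base change to $L$, these become the spans of the vertices and of the arrows. So $(M/[D,M])\otimes_KL$ has the loops of the underlying quiver as a basis.

By Theorem B, the species occurs as a full subspecies of the species of an algebra of finite global dimension if and only if the underlying quiver has no loops. Arrows between distinct conjugate vertices are no obstruction.

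## 6. The extension conjecture: proof of Theorem C

Let $K$ be any field. Take $D=K$ and $\Lambda=K[\varepsilon]/(\varepsilon^2)$. We construct a homomorphism $\rho_0\colon B_0\to\Lambda^{10\times10}$ such that
$$\varepsilon E_{11}\in\operatorname{im}\rho_0,\qquad\operatorname{Ext}^i_{B_0}(Z_0,Z_0)=0\quad(i\ge4),\tag{4}$$
where $Z_0=Z_{\rho_0}$. The use of truncated polynomial rings here was suggested by an $A_\infty$ example of Efimov [Ef].

**Step 1: a decomposable module with a triangular basis.** Consider the $\Lambda[t]$-module $N=N'\oplus N''$, where
$$N'=\Lambda[t]/(t-\varepsilon),\qquad N''=\Lambda[t]/\big(t^2(t+\varepsilon)\big).$$
Call the two generators $w$ and $g$. The summands are free over $\Lambda$, of ranks $1$ and $3$. Both are killed by $t^4=(t-\varepsilon)\,t^2(t+\varepsilon)$.

Put $h=w+(t+\varepsilon)g$. Then $t^2h=0$ and $(t-\varepsilon)h=t^2g$. Modulo $\varepsilon$, the elements $g,tg,h,th$ become $g,\ tg,\ w+tg,\ t^2g$. So they form a $\Lambda$-basis of $N$. In this basis, $t$ acts on row vectors by
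$$\left(\begin{array}{cc|cc}0&1&0&0\\0&0&-\varepsilon&1\\\hline0&0&0&1\\0&0&0&0\end{array}\right).\tag{5}$$
The diagonal blocks do not involve $\varepsilon$.

**Step 2: separating the summands.** Let $H$ be the path algebra of the Kronecker quiver $1\rightrightarrows2$, and put
$$\Gamma=K[t]/(t^4)\otimes_KH.$$
A $\Gamma$-module is a pair of $K[t]/(t^4)$-modules with two maps from the first to the second. Let $\pi\colon N\to N$ be the projection onto $N'$. Define a $\Lambda$-$\Gamma$-bimodule
$$F=(N\rightrightarrows N;\ \pi,\,1-\pi).$$
Then $F=F'\oplus F''$, where
$$F'=(N'\rightrightarrows N';\,1,0),\qquad F''=(N''\rightrightarrows N'';\,0,1).$$
Write $Z=Z'\oplus Z''$ for the reduction modulo $\varepsilon$. With $R_0=(K\rightrightarrows K;1,0)$ and $R_\infty=(K\rightrightarrows K;0,1)$, we have
$$Z'=K[t]/(t)\otimes R_0,\qquad Z''=K[t]/(t^3)\otimes R_\infty.$$

The groups $\operatorname{Hom}_H(R_0,R_\infty)$ and $\operatorname{Ext}_H^1(R_0,R_\infty)$ are the kernel and cokernel of the map $K^2\to K^2$, $(c_1,c_2)\mapsto(c_2,-c_1)$. Both vanish, and $H$ is hereditary. The Künneth formula gives
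$$\operatorname{Ext}^i_\Gamma(Z',Z'')=0\qquad\text{for all }i\ge0.\tag{6}$$

**Step 3: factoring through finite global dimension.** Let $C\subset\Lambda^{8\times8}$ be the algebra of block upper triangular matrices with four diagonal blocks, each in $K^{2\times2}$. The blocks above the diagonal are arbitrary elements of $\Lambda^{2\times 2}$. The quiver of $C$ has four vertices and no oriented cycles, so $\operatorname{gl.dim}C\le3$.

Identify $F$ with $\Lambda^{1\times8}$, using the basis of Step 1 first at vertex $1$ and then at vertex $2$. The generators of $\Gamma$ act as follows:

* the vertex idempotents act by $\operatorname{diag}(1_4,0)$ and $\operatorname{diag}(0,1_4)$;
* $t$ acts by two diagonal copies of (5);
* the arrows act by matrices supported in the upper right $4\times4$ block.

All these matrices lie in $C$. So we have a homomorphism $\Gamma\to C$, and $F$ and $Z$ are restrictions of the natural $C$-modules $\Lambda^{1\times8}$ and $K^{1\times8}$.

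**Step 4: gluing.** Using $\Gamma\to C$, form
$$B_0=\begin{pmatrix}\Gamma&C\\0&C\end{pmatrix}.$$
A $B_0$-module is a triple $(X,Y,\phi)$ consisting of a $\Gamma$-module $X$, a $C$-module $Y$ and a $\Gamma$-linear map $\phi\colon X\to Y$.

The triple $F_0=(F',F,\mathrm{incl})$ is a $\Lambda$-$B_0$-bimodule, free of rank $10$ over $\Lambda$. Choose bases of its components, beginning with $w$ at vertex $1$ of $F'$. This defines $\rho_0$, and $Z_0=(Z',Z,\mathrm{incl})$.

The element $t\otimes e_1$ of the corner $\Gamma\subset B_0$ multiplies the first basis vector by $\varepsilon$ and kills the others. This proves the first half of (4).

The functor $(X,Y,\phi)\mapsto X$ has right adjoint $X\mapsto(X,0,0)$. The functor $(X,Y,\phi)\mapsto Y$ has right adjoint $Y\mapsto(Y,Y,1)$. All four functors are exact, so the adjunctions extend to Ext. Apply $\operatorname{Hom}_{B_0}(Z_0,-)$ to the exact sequence
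$$0\to Z_0\to(Z,Z,1)\to(Z'',0,0)\to0.$$
We obtain exact sequences
$$\operatorname{Ext}^{i-1}_\Gamma(Z',Z'')\to\operatorname{Ext}^i_{B_0}(Z_0,Z_0)\to\operatorname{Ext}^i_C(Z,Z)\to\operatorname{Ext}^i_\Gamma(Z',Z'').$$
By (6), the middle map is an isomorphism. Since $\operatorname{gl.dim}C\le3$, this proves the second half of (4).

**Step 5: creating the loop.** Apply Theorem 4 with $r=1$ and the single pair
$$u=(1,0,\dots,0),\qquad v=(\varepsilon,0,\dots,0)^{\mathsf T}.$$
Here $vu=\varepsilon E_{11}\in\operatorname{im}\rho_0$, and $uv=\varepsilon$ spans $M=K\varepsilon$.

We obtain an algebra $A$ with $A/AnA\cong K[\varepsilon]/(\varepsilon^2)$. By (4), its one-dimensional module $S=K$ satisfies $\operatorname{Ext}^i_A(S,S)=0$ for $i\ge4$. Every extension of $S$ by $S$ is killed by the idempotent $n$, so
$$\operatorname{Ext}^1_A(S,S)=\operatorname{Ext}^1_\Lambda(K,K)\cong K.$$
This proves Theorem C. ∎
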